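\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\tilde{\Lambda}}
\newcommand{\om}{\Omega}
\newcommand{\K}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\ta}{\mathrm{t}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gl.dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
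\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\title{Cluster tilting modules for weighted surface algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weighted surface algebras are tame symmetric algebras of period four, modelled on blocks with quaternion defect groups. We determine exactly which of them admit a cluster tilting module. A non-singular weighted surface algebra admits an $n$-cluster tilting module with $n\ge 2$ if and only if $n=3$, the surface has no boundary and every weight is at most two. In particular, such modules occur for surfaces of every genus and in every characteristic. To construct them we cut the algebra into homogeneous Nakayama algebras along a rigid module, a step that resembles the ungluing method of Herschend, Kvamme and Vaso. To exclude them in the remaining cases we lift them along a deformation, following an idea of Kringeland.
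\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory \cite{Iya1,Iya2}, the role of the representation-finite algebras is taken by the algebras that admit an $n$-cluster tilting module. Such a module has to be free of self-extensions in degrees $1,\dots,n-1$, and at the same time large enough to have extensions with every module outside its additive closure. For $n\ge 2$ these demands are rarely compatible. Families in which all algebras meeting them have been found include the selfinjective Nakayama algebras \cite{DI}, the gentle algebras \cite{HJS} and the radical square zero algebras \cite{Vas}. For the stronger notion of $n\ZZ$-cluster tilting, Herschend, Kvamme and Vaso have treated all Nakayama algebras \cite{HKV}.

In this paper we consider symmetric algebras of infinite representation type. Erdmann and Holm \cite{EH} proved that if a selfinjective algebra admits a cluster tilting module, then all its modules have complexity at most one. They asked whether cluster tilting modules exist for the algebras of quaternion type \cite{Erd1}, which pass this test. Erdmann and Skowro\'nski later placed almost all of those algebras in the much larger family of \emph{weighted surface algebras} \cite{ES1,ES2}, see also Ladkani \cite{Lad}. Such an algebra is given by a triangulated surface with a positive integer, called a weight, and a non-zero scalar at each vertex. Apart from four singular algebras, all of them are periodic, and so all of them pass the test of Erdmann and Holm.

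The problem of deciding which weighted surface algebras admit a cluster tilting module has so far been solved in special cases only. B\"ohmler and Marczinzik \cite{BM} found by computer a $3$-cluster tilting module for the principal $2$-block of $SL(2,5)$. Erdmann \cite{Erd2} constructed a candidate whenever the Gabriel quiver is bipartite, and showed that it is $3$-cluster tilting just for the non-singular triangle and spherical algebras. The non-singular tetrahedral algebras are covered by a construction of Darp\"o and Iyama \cite{DI}. Recently Kringeland \cite{Kri} settled the case of blocks of finite groups. None of these weighted surface algebras has more than six simple modules.

Our main result, Theorem~\ref{thm:main}, solves the problem for all non-singular weighted surface algebras. An $n$-cluster tilting module exists if and only if $n=3$, the surface is closed and all weights are at most two. The genus, the triangulation, the scalars and the characteristic of the field play no role.

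The construction resembles the strategy of \cite{HKV}. There one finds simple modules in the cluster tilting subcategory at which the algebra can be unglued into homogeneous Nakayama algebras, and then one solves the problem on each piece. A weighted surface algebra is also assembled from homogeneous Nakayama algebras: a vertex of valency $l$ and weight $m$ contributes the cyclic Nakayama algebra with $l$ simple modules and Loewy length $ml-1$. Our condition $m\le 2$ says precisely that this piece admits a $3$-cluster tilting module. However, the pieces do not meet in sources and sinks, so the gluing results of \cite{HKV} do not apply. We unglue instead along a rigid module $X$, made of syzygies of simple modules and of uniserial modules, with one summand for each edge of the triangulation. This is in the spirit of Iyama--Yoshino reduction \cite{IY}. The main step is to show that every indecomposable non-projective module orthogonal to $X$ is a syzygy of a module over one of the Nakayama pieces, and is itself rigid.

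The construction is divided into three cases. In Section~\ref{sec:matched} all weights are two and the triangles can be grouped into adjacent pairs. In Section~\ref{sec:flips} we remove the second assumption by flipping edges, and in Section~\ref{sec:weights} we lower weights from two to one by a deformation.

Deformations also give the necessary conditions in Section~\ref{sec:necessary}. Kringeland \cite{Kri} showed that a block with a $3$-cluster tilting module splits over the fraction field of the Witt vectors. A weighted surface algebra comes with no preferred lift of this kind, so we construct suitable deformations over a power series ring and apply his idea to them. We do not treat the singular algebras, socle deformations, or cluster tilting subcategories without an additive generator.

\section{Preliminaries}

\subsection{Conventions and notation}
Let $\K$ be an algebraically closed field and let $n\ge 2$. Modules are finitely generated right modules. We write $D$ for the $\K$-dual, $\om$ for the syzygy and $\tau$ for the Auslander--Reiten translation. An arrow $a$ of a quiver $Q$ goes from $\s(a)$ to $\ta(a)$, and paths are composed from left to right. For a vertex $x$ we have the idempotent $e_x$, the projective module $P_x=e_x\La$ and its top $S_x$. An element of $e_x\La e_y$ is regarded as a map $P_y\to P_x$ by left multiplication.

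\subsection{Cluster tilting modules}

\begin{definition}
A module $M$ over a finite dimensional algebra $\La$ is \emph{$n$-cluster tilting} if
\begin{align*}
\add M&=\{Z\mid \Ext^h_\La(M,Z)=0\text{ for }0<h<n\}\\
&=\{Z\mid \Ext^h_\La(Z,M)=0\text{ for }0<h<n\}.
\end{align*}
\end{definition}

\begin{proposition}[\cite{Iya1,Iya2}]\label{prop:iyama}
\leavevmode
\begin{enumerate}
\item If $M$ is $n$-cluster tilting, then $\add M$ is closed under $\tau\om^{n-1}$.
\item A module $M$ is $n$-cluster tilting if and only if it is a generator and a cogenerator, $\Ext^h_\La(M,M)=0$ for $0<h<n$, and $\gldim\End_\La(M)\le n+1$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:descent}
Let $K$ be an algebraically closed extension of $\K$. If $\La\otimes_\K K$ admits an $n$-cluster tilting module, then so does $\La$.
\end{corollary}

\begin{proof}
Such a module has no self-extensions in degree one, so its orbit in the module variety is open. The $\K$-points of this variety are dense. Hence the module has the form $M\otimes_\K K$, and the conditions of Proposition~\ref{prop:iyama}(b) descend to $M$.
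\end{proof}

\subsection{Weighted surface algebras}
A \emph{triangulation quiver} $(Q,f)$ consists of a finite connected quiver $Q$ with at least two vertices, in which exactly two arrows start and exactly two arrows end at each vertex, and a permutation $f$ of the arrows with $f^3=\mathrm{id}$ and $\s(f(a))=\ta(a)$. Let $\bar a$ be the other arrow starting at $\s(a)$. We obtain a second permutation by setting $g(a)=\overline{f(a)}$. We call
\[
a^{[r]}=a\,g(a)\cdots g^{r-1}(a)
\]
a \emph{$g$-path}, with $a^{[0]}=e_{\s(a)}$. The $f$-orbits of length three are called \emph{triangles}.

Triangulation quivers encode triangulated surfaces \cite{ES1}. The vertices of $Q$ are the edges of the triangulation, and the arrows fixed by $f$ correspond to the boundary edges. We call $(Q,f)$ \emph{closed} if $f$ fixes no arrow. It then comes from a closed oriented surface, and the $g$-orbits are the vertices of the triangulation.

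For each $g$-orbit $v$, of length $l_v$, choose a \emph{weight} $m_v\ge 1$ and a \emph{parameter} $c_v\in\K^\times$, and put $q_v=m_vl_v$. For $a\in v$ we also write $l_a$, $m_a$, $c_a$ and $q_a$. In an expression such as $a^{[q-1]}$ the letter $q$ stands for $q_a$. As in \cite{ES2} we require that $q_a\ge2$ for all $a$, that $q_a\ge 3$ if $q_{\bar a}=2$, and that $q_a\ge 4$ if moreover $\bar a$ is a loop. For each arrow $b$ set
\[
\rho_b=f(b)f^2(b)-c_b\,g(b)^{[q-1]}.
\]
The \emph{weighted surface algebra} $\La=\La(Q,f,m,c)$ is the quotient of $\K Q$ by the $\rho_b$ and by certain paths of length three \cite{ES1,ES2}. It is \emph{non-singular} unless it is the singular disc, triangle, tetrahedral or spherical algebra of \cite[Section 3]{ES2}. If $(Q,f)$ is closed and all weights are two, then the requirements above hold and $\La$ is non-singular. We use the following known properties.

\begin{theorem}[Erdmann--Skowro\'nski \cite{ES1,ES2}]\label{thm:ES}
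Let $\La$ be a non-singular weighted surface algebra.
\begin{enumerate}
\item $\La$ is symmetric of dimension $\sum_v m_vl_v^2$. For each arrow $a$, the element $af(a)f^2(a)=c_aa^{[q]}$ spans the socle of $P_{\s(a)}$.
\item $\La$ is periodic of period four. In particular, $\om^4$ is isomorphic to the identity of the stable category.
\item The second syzygies of the simple modules are generated by the relations $\rho_b$. In other words, $\La$ is the quotient of the completed path algebra of $Q$ by the closed ideal generated by the $\rho_b$.
\item Suppose that $Q$ has no loops and that $q_a\ge4$ for all $a$. Then
\[
a\,f(a)\,gf(a)=0=a\,g(a)\,fg(a)
\]
for all $a$. A basis of $P_x$ is given by $e_x$, the socle element, and the paths $a^{[r]}$ with $\s(a)=x$ and $0<r<q_a$.
\end{enumerate}
\end{theorem}

From now on $\La$ is a non-singular weighted surface algebra. Its opposite algebra is the weighted surface algebra of $(Q^{\mathrm{op}},f^{-1})$. The relations satisfy
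\begin{equation}\label{eq:cyclic}
\sum_b b\rho_b=\sum_b\rho_bb\quad\text{in }\K Q.
\end{equation}
Write $\rho_b=\sum_a a\rho_{ab}$. Comparing first arrows in \eqref{eq:cyclic} gives $\rho_a=\sum_b\rho_{ab}b$. The next lemma is standard, compare \cite{HI}.

\begin{lemma}\label{lem:resolution}
For each vertex $x$ the sequence
\[
P_x\xrightarrow{(b)}\bigoplus_{\ta(b)=x}P_{\s(b)}\xrightarrow{(\rho_{ab})}\bigoplus_{\s(a)=x}P_{\ta(a)}\xrightarrow{(a)}P_x\to S_x\to0
\]
is exact. If $q_a\ge 3$ for all $a$, it is the start of a minimal projective resolution.
\end{lemma}

\begin{proof}
Exactness at the third term is Theorem~\ref{thm:ES}(c). The first three terms arise by applying the exact functor $\Hom(-,\La)$ to the corresponding presentation of the simple left module. If all $q_a\ge3$, then all maps are radical.
\end{proof}

Since $\La$ is symmetric we have $\tau\cong\om^2$. The Auslander--Reiten formula and Theorem~\ref{thm:ES}(b) give
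\begin{equation}\label{eq:CY}
\Ext^2_\La(Y,Z)\cong D\Ext^1_\La(Z,Y),\qquad \Ext^3_\La(Y,Z)\cong D\underline{\Hom}_\La(Z,Y).
\end{equation}
We call $Y$ \emph{rigid} if $\Ext^1_\La(Y,Y)=0$, and we set
\[
Y^\perp=\{Z\mid \Ext^1_\La(Y,Z)=0=\Ext^1_\La(Z,Y)\}.
\]
By \eqref{eq:CY}, both groups $\Ext^2$ also vanish for $Z\in Y^\perp$, and $M$ is $3$-cluster tilting if and only if $M^\perp=\add M$.

\section{Cluster tilting modules for weighted surface algebras}

\subsection{Computations}
To a $g$-orbit $v$ we attach the homogeneous cyclic Nakayama algebra $N_v$ with $l_v$ simple modules and Loewy length $q_v-1$. Its indecomposable modules give $\La$-modules as follows. Let $a\in v$ and $0\le r\le q_a-2$, and put $a_h=g^h(a)$. The module $U(a,r)$ has a basis $u_0,\dots,u_r$, where $u_h$ lies at the vertex $\ta(a_h)$. We set $u_{h-1}a_h=u_h$ for $1\le h\le r$, and all other products of a basis vector and an arrow are zero. We call $a$ the \emph{entrance} and $a_{r+1}$ the \emph{exit}, both of $U(a,r)$ and of the $g$-path $a_1\cdots a_r$.

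In this subsection we assume that $Q$ has no loops and that all weights are two. Then Theorem~\ref{thm:ES}(d) applies, and $U(a,r)\cong p\La$, where $p$ is the $g$-path of length $q_a-r$ that ends with $a$.

\begin{lemma}\label{lem:syzygies}
Let $U=U(a,r)$ have exit $b$.
\begin{enumerate}
\item The submodule $\om U\subseteq P_{\ta(a)}$ is generated by $a_1\cdots a_{r+1}$ and $f(a)$. Hence its top is supported on $\{\ta(b),\ta(f(a))\}$. Dually, the socle of $\om^{-1}U$ is supported on $\{\s(a),\s(f^2(b))\}$.
\item If $r\le q_a-3$, then $\om^{-2}U$ is the cokernel of
\[
\begin{pmatrix}a_0\cdots a_r\\ f^2(b)\end{pmatrix}\colon P_{\s(b)}\to P_{\s(a)}\oplus P_{\s(f^2(b))}.
\]
\item If $r=q_a-2$, then $\om U=f(a)\La$ and $\om^2U=f^2(a)\,gf^2(a)\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the basis of $P_{\ta(a)}$. As $f(a)f^2(a)=c_a\,a_1\cdots a_{q-1}$, the first generator is redundant exactly when $r=q_a-2$. Applying this to $DU$ and using $\om^{-2}\cong\operatorname{Tr}D$ gives (b). For (c), left multiplication by $f(a)$ kills the paths $f^2(a)^{[h]}$ with $h\ge2$, and sends the remaining basis elements of $P_{\ta(f(a))}$ to linearly independent elements.
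\end{proof}

The next lemma is the place where the bound on the weights enters the construction.

\begin{lemma}\label{lem:uniserial rigid}
Let $U=U(a,r)$ have exit $b$. If $f(b)\ne a$, then $U$ is rigid.
\end{lemma}

\begin{proof}
Simple modules are rigid as $Q$ has no loops, so let $r\ge1$. Write $l=l_a$ and $p=a_1\cdots a_{r+1}$. Given $\varphi\colon\om U\to U$, put $y=\varphi(p)$ and $z=\varphi(f(a))$. Then
\[
yf(b)=0,\qquad zf^2(a)=c_a\,y\,a_{r+2}\cdots a_{2l-1}.
\]
Suppose that $u_h$ occurs in $y$. Then $a_{h+1}$ is $f(b)$ or $g(b)$. In the first case $h<r$, because $f(b)\ne b$, and so $u_{h+1}$ occurs in $yf(b)$, which is impossible. In the second case $h\equiv r+1 \pmod l$. Since $r\le 2l-2$, this forces $h=r+1-l$. Then $u_{l-1}$ occurs in $zf^2(a)$, which is impossible because $a_{l-1}=g^{-1}(a)\ne f^2(a)$. Hence $y=0$ and $zf^2(a)=0$.

Suppose that $u_h$ occurs in $z$. Then $a_{h+1}$ is $f^2(a)$ or $gf(a)$. In the first case $h<r$, because $b\ne f^2(a)$, and so $u_{h+1}$ occurs in $zf^2(a)$, which is impossible. In the second case $a_h=f(a)\ne a$, so $h\ge1$ and $u_h=u_{h-1}f(a)$. Thus $z=wf(a)$ for some $w\in Ue_{\ta(a)}$. Since $wp=0=y$, the map $\varphi$ extends to $P_{\ta(a)}$.
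\end{proof}

\subsection{Deformations}
We return to arbitrary weights. Let $\cO=\K[[\pi]]$ and let $K$ be an algebraic closure of its fraction field. We deform the relations in one of two ways, putting $\tilde\rho_b=\rho_b$ for all arrows that are not mentioned.
\begin{enumerate}
\item[(D1)] Let $W$ be a set of $g$-orbits of weight at least two. Assume that $W$ is a singleton or that all its orbits have length at least two. For $b\in v\in W$ put $\tilde\rho_b=\rho_b+\pi c_b\,g(b)^{[l_b-1]}$.
\item[(D2)] Let $b$ be an arrow fixed by $f$, and put $\tilde\rho_b=\rho_b-\pi e_{\s(b)}$.
\end{enumerate}
In both cases \eqref{eq:cyclic} holds for the $\tilde\rho_b$. Complete $\cO Q$ at the ideal generated by $\pi$ and the arrows, and let $\tLa$ be the quotient by the closed ideal generated by the $\tilde\rho_b$. By Theorem~\ref{thm:ES}(c) we have $\tLa/\pi\tLa=\La$, and so $\tLa$ is a finitely generated $\cO$-module by completeness. Write $\tLa_K=\tLa\otimes_\cO K$.

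These deformations have some evident representations. In case (D1), let $v\in W$ and choose $\theta\in K$ with $\theta^{l_v(m_v-1)}=\pi$. Let $R_v$ have the basis $(u_a)_{a\in v}$ over $K$, with $u_a$ at the vertex $\s(a)$, and set
\[
u_aa=\theta u_{g(a)},\qquad u_ab=0\quad\text{for arrows }b\ne a.
\]
Every path $bf(b)$ acts as zero, and the choice of $\theta$ makes the remaining terms of each $\tilde\rho_b$ cancel. So $R_v$ is a $\tLa_K$-module. It is simple, since $a^{[l_v]}$ acts as $\theta^{l_v}$ times the projection onto $Ku_a$.

In case (D2), choose $\theta$ with $\theta^2=\pi$. Let $R_b$ be the one-dimensional representation on which $b$ acts as $\theta$ and all other arrows act as zero. As $Q$ has more than one vertex we have $l_b\ge3$. Hence $b^2$ is the only power of $b$ among the terms of the relations of $\La$, and $R_b$ is a $\tLa_K$-module.

\begin{lemma}\label{lem:flat}
The $\cO$-module $\tLa$ is free.
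\end{lemma}

\begin{proof}
We first arrange that no $\tilde\rho_b$ involves a path of length zero. Such a term occurs only for a single loop $b$, and then the module $R_v$ or $R_b$ is one-dimensional. Freeness may be checked over $\K[[\theta]]$. Over this ring the substitution $b\mapsto b+\theta e_{\s(b)}$ removes all terms of length zero. It preserves \eqref{eq:cyclic} and is the identity modulo $\theta$. We keep the notation $\cO$ and $\pi$ for the new ring and its uniformiser.

As in Lemma~\ref{lem:resolution}, we now have a complex
\[
\tLa\xrightarrow{d_3}\bigoplus_be_{\s(b)}\tLa\xrightarrow{d_2}\bigoplus_ae_{\ta(a)}\tLa\xrightarrow{d_1}\tLa\to\cO^{Q_0}\to0.
\]
By the definition of $\tLa$ it is exact from the third term on. Modulo $\pi$ it is also exact at the second term.

Let $T=\{y\in\tLa\mid \pi y=0\}$ and $y\in T$. Then $y=d_1(y_1)$ and $\pi y_1=d_2(y_2)$ for some $y_1,y_2$. Exactness modulo $\pi$ gives $y_2=d_3(y_3)+\pi y_2'$. Hence $y_1-d_2(y_2')$ is killed by $\pi$, and $d_1$ maps it to $y$. This shows $T=\sum_a aT$. As $T$ is a left $\La$-module, it follows that $T=0$.
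\end{proof}

Part (b) of the next result is an equal characteristic counterpart of \cite[Theorem B]{Kri}.

\begin{proposition}\label{prop:lifting}
Assume that $\La$ admits a $3$-cluster tilting module $M$.
\begin{enumerate}
\item The algebra $\tLa_K$ admits a $3$-cluster tilting module.
\item The trace of any element of $\tLa$ on any $\tLa_K$-module lies in $\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\La$ is a direct summand of $M$. Since $\Ext^2_\La(M,M)=0$, there is a $\tLa$-module $\tilde M$, free over $\cO$, with $\tilde M/\pi\tilde M\cong M$, by Lemma~\ref{lem:flat} and \cite{ADS}. We choose it to have $\tLa$ as a direct summand. We have $\Ext^h_{\tLa}(\tilde M,M)\cong\Ext^h_\La(M,M)$. Applying $\Hom(\tilde M,-)$ to $0\to\tilde M\xrightarrow{\pi}\tilde M\to M\to0$ and using Nakayama's lemma, we get $\Ext^h_{\tLa}(\tilde M,\tilde M)=0$ for $h=1,2$. Consequently $\tilde E=\End(\tilde M)$ reduces modulo $\pi$ to $E=\End_\La(M)$.

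(a) The module $\Hom_\cO(\tLa,\cO)$ is projective, since its reduction is. So $\tilde M\otimes_\cO K$ is a generator and a cogenerator. Every $\tilde E\otimes_\cO K$-module comes from a lattice over the valuation ring of a finite extension of $\K((\pi))$. Such a lattice has the same projective dimension as its reduction, which is an $E$-module. Hence $\gldim(\tilde E\otimes_\cO K)\le4$, and Proposition~\ref{prop:iyama}(b) applies.

(b) Since $E$ has finite global dimension, its nilpotent elements are sums of commutators \cite{Len}. Thus $E/[E,E]$ is spanned by idempotents. Idempotents lift to $\tilde E$, so $\tilde E/[\tilde E,\tilde E]$ is spanned over $\cO$ by idempotents. Hence every element of $\tilde E$ has trace in $\cO$ on every $\tilde E\otimes_\cO K$-module. Now write $\tLa=\epsilon\tilde E\epsilon$ for an idempotent $\epsilon$. A $\tLa_K$-module $R$ equals $H\epsilon$ for $H=\Hom(\tilde M\otimes_\cO K,R)$, and an element of $\tLa$ has the same trace on $R$ and on $H$.
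\end{proof}

\subsection{Necessary conditions}\label{sec:necessary}

\begin{proposition}\label{prop:necessary}
If $\La$ admits an $n$-cluster tilting module $M$, then $n=3$, the triangulation quiver is closed, and all weights are at most two.
\end{proposition}

\begin{proof}
As $\La$ is selfinjective and not semisimple, $M$ is not projective. By \eqref{eq:CY} we have $\Ext^3_\La(M,M)\ne0$, so $n\le3$. If $n=2$, then $\add M$ contains $\tau\om M\cong\om^{-1}M$, contradicting $\Ext^1_\La(\om^{-1}M,M)\ne0$. Hence $n=3$.

If $f$ fixes an arrow $b$, we use (D2). The trace of $b$ on $R_b$ is a square root of $\pi$. If $m_v\ge3$, we use (D1) with $W=\{v\}$. For $a\in v$, the trace of $a^{[l_v]}$ on $R_v$ is an $(m_v-1)$-th root of $\pi$. Neither trace lies in $\cO$, contradicting Proposition~\ref{prop:lifting}(b).
\end{proof}

\section{Classification}

We now prove that the conditions of Proposition~\ref{prop:necessary} are sufficient. For a closed triangulation quiver we use the \emph{dual graph} $G$. Its vertices are the triangles, and each vertex $x$ of $Q$ gives an edge joining the triangles of the two arrows that start at $x$. It is a connected cubic multigraph, and it has a loop if and only if $Q$ has one.

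\subsection{Weight two: matched case}\label{sec:matched}
In this subsection we assume that $Q$ has no loops, that all weights are two, and that $I\subseteq Q_0$ is a perfect matching of $G$. Each triangle then has the form
\[
\Delta\colon\quad i\xrightarrow{\ \alpha\ }j\xrightarrow{\ \beta\ }k\xrightarrow{\ \gamma\ }i\qquad\text{with } i\in I \text{ and } j,k\notin I.
\]
We use these letters for any triangle, adding a subscript when needed. Primes refer to the other triangle through $i$, so that $g(\gamma)=\alpha'$ and $g(\gamma')=\alpha$. We call $\beta$ a \emph{middle arrow}, and we put
\[
\delta=\gamma\alpha',\qquad \beta^*=g(\beta)^{[q-1]}.
\]
Note that $\gamma\alpha=c_\beta\beta^*$ and that $\beta^*$ starts with $\bar\gamma$.

Each vertex outside $I$ meets exactly two middle arrows. We call it a \emph{source} if both start there, a \emph{sink} if both end there, and \emph{passing} otherwise. Define $X=\bigoplus_{x\in Q_0}X_x$ by
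\[
X_x=\begin{cases}
\om^2S_x&\text{if }x\in I,\\
\om S_x&\text{if $x$ is a source},\\
\om^{-1}S_x&\text{if $x$ is a sink},\\
\beta\beta_0\La&\text{if $x$ is passing, with }\ta(\beta)=x=\s(\beta_0).
\end{cases}
\]
In the last case $g(\beta)=\beta_0$ and $g(\alpha_0)=\gamma$. So $X_x\cong U(\beta_0,q-2)$, and its entrance and exit are middle arrows. Applying Lemma~\ref{lem:syzygies}(c) twice, its minimal projective resolution starts with
\begin{equation}\label{eq:passing}
P_j\xrightarrow{\alpha}P_i\xrightarrow{\alpha_0\gamma}P_{i_0}\xrightarrow{\gamma_0}P_{k_0}\to X_x\to0.
\end{equation}

\begin{lemma}\label{lem:X rigid}
The module $X$ is rigid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:resolution} and \eqref{eq:passing}, the module $P_y$ can occur in the minimal projective resolution of $X$ only as follows.
\[
\begin{array}{c|l}
\text{degree modulo }4&\text{vertex }y\\ \hline
0&\text{the end of a middle arrow}\\
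1&\text{in $I$, or a sink}\\
2&\text{in $I$, or a source}\\
3&\text{the start of a middle arrow}
\end{array}
\]
Thus vertices in $I$ are absent in degrees $3$ and $0$, sources are absent in degrees $0$ and $1$, and sinks are absent in degrees $2$ and $3$. This says that $\Ext^1_\La(X,X_y)=0=\Ext^2_\La(X,X_y)$ whenever $y$ is not passing.

By \eqref{eq:CY} it remains to show that $\Ext^1_\La(X_x,U)=0$, where $U=X_y$ and both $x$ and $y$ are passing. We use \eqref{eq:passing}. Let $u_h$ be a basis vector of $U$ at $i_0$, and recall that the entrance and exit of $U$ are middle arrows. If $a_h=\gamma_0$, then $u_h=u_{h-1}\gamma_0$. Otherwise $a_{h+1}=\alpha_0$ and $a_{h+2}=\gamma$, so that $u_h\alpha_0\gamma=u_{h+2}$. Hence the kernel of $\alpha_0\gamma$ on $Ue_{i_0}$ is $U\gamma_0$.
\end{proof}

Our aim is to describe $X^\perp$. Put $e=\sum_{x\notin I}e_x$ and $B=e\La e$. By Theorem~\ref{thm:ES}(d), the algebra $B$ is generated by its primitive idempotents and the elements $\beta$ and $\delta$, and a product of two of the latter vanishes unless it is a $g$-path. Thus $B/\soc B$ is a string algebra. Its non-zero paths are the $g$-paths $a^{[r]}$ with $r<q_a$ that start and end outside $I$. (Brauer graph algebras were found to be idempotent algebras of weighted surface algebras in \cite{ES3}.) Lengths of paths are always measured in $Q$.

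Let $\cE$ be the category of $\La$-modules that have no $S_i$ with $i\in I$ in their top or socle. The functor $Z\mapsto Ze$ is the quotient by the Serre subcategory generated by these $S_i$, so it is fully faithful on $\cE$.

For the next two lemmas, let $Z\in X^\perp$ be indecomposable and non-projective, and put $V=Ze$.

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}
\item We have $Z\in\cE$, and the top of $V$ vanishes at every source.
\item Let $\Delta$ be a triangle such that $k$ is passing. If $z\in Ze_i$ and $z\alpha=0$, then $z=w\gamma$ for some $w\in\rad V$.
\item Let $\Delta_1\ne\Delta_2$ be triangles such that $k_1=k_2$ is a sink. Suppose that $y_1\in Ze_{i_1}$ and $y_2\in Ze_{i_2}$ satisfy
\[
y_1\alpha_1=c_{\gamma_2}\,y_2(\alpha_2')^{[q-2]},\qquad y_2\alpha_2=c_{\gamma_1}\,y_1(\alpha_1')^{[q-2]}.
\]
Then $y_1=w\gamma_1$ and $y_2=w\gamma_2$ for some $w\in V$.
\end{enumerate}
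\end{lemma}

\begin{proof}
For $i\in I$ we have $\Hom(S_i,Z)\cong\Ext^2_\La(X_i,Z)=0$ and $\Hom(Z,S_i)\cong\Ext^2_\La(Z,X_i)=0$. So $Z\in\cE$. In particular $Ze_i=V\gamma+V\gamma'$, and hence $(\rad Z)e=\rad V$. For a source $j$ we have $\Hom(Z,S_j)\cong\Ext^1_\La(Z,X_j)=0$. This proves (a).

In (b), the vanishing of $\Ext^2_\La(X_k,Z)$ and \eqref{eq:passing} give $z\in Z\alpha_0\gamma$. Part (c) is the vanishing of $\Ext^2_\La(X_{k_1},Z)\cong\Ext^1_\La(S_{k_1},Z)$, computed with Lemma~\ref{lem:resolution}.
\end{proof}

It follows that $V$ is an indecomposable $B/\soc B$-module, and hence a string or band module \cite{BR}. So $V=\bigoplus_\xi V_\xi$, where $\xi$ runs over the positions of a walk, and each letter of the walk acts as an isomorphism between two neighbouring spaces. A given arrow of $B$ sends distinct positions to distinct positions or to zero. We write $w_\xi$ for the component of $w\in V$ in $V_\xi$.

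The \emph{peaks} and \emph{deeps} are the positions giving the top and the socle of $V$. They divide the walk into \emph{arms}, each of which is a $g$-path from a peak to a deep. We call an arm \emph{long} if it equals $\beta^*$ for a middle arrow $\beta$, and \emph{outer} if it contains an end of the walk. Since $\beta^*$ is a maximal non-zero path, $V_\xi\beta^*\ne0$ holds only if $\xi$ is a peak with arm $\beta^*$.

\begin{lemma}\label{lem:peaks}
Assume that $Z\not\cong X_i$ for all $i\in I$.
\begin{enumerate}
\item If a peak has two arms, then one of them is long and outer.
\item If a peak has exactly one arm, then the entrance of this arm is a middle arrow.
\item If a peak has exactly one arm and this arm is long, then its deep has a second arm. The position preceding the deep on the second arm is not a peak with two arms.
\end{enumerate}
The duals of (a) and (b) hold for deeps and exits.
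\end{lemma}

\begin{proof}
We start with a construction. Let $\Delta$ be a triangle and let $\xi$ be a peak at $k$ with $V_\xi\delta\ne0$. Assume that $\beta^*$ is not an outer arm of $\xi$, and let $u\in V_\xi$. If $\beta^*$ is not an arm of $\xi$, put $v=0$. Otherwise its deep has a second arm, which ends with $\delta'=\gamma'\alpha$. There is then a unique $v$ at the position preceding the deep on that arm with $v\delta'=u\gamma\alpha$. In both cases the element $z(u)=u\gamma-v\gamma'$ satisfies
\[
z(u)\alpha=0,\qquad z(u)\alpha'=u\delta-v\gamma'\alpha'.
\]
Let $\phi(u)$ be the component of $z(u)\alpha'$ in $V_\xi\delta$. Since $\gamma'\alpha'$ is a multiple of $\beta'^*$, we have $\phi(u)=u\delta$ unless the walk is closed and consists of the four arms $\delta$, $\beta'^*$, $\delta'$, $\beta^*$. In that situation we call $(\xi,\Delta)$ \emph{special}.

We claim that $\phi\ne0$. This is clear if $(\xi,\Delta)$ is not special. Suppose that it is special and that $\phi=0$. Then $z(u)\alpha'=0$ for all $u$, so the monodromy of the band is a scalar and $\dim V_\xi=1$. Thus $V$ has generators $u,v$ and defining relations $z(u)\alpha=0=z(u)\alpha'$. By Lemma~\ref{lem:syzygies}(b) this is a presentation of $(\om^{-2}S_i)e=X_ie$. Both $Z$ and $X_i$ lie in $\cE$, so $Z\cong X_i$, contrary to our assumption. This proves the claim.

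Next we show that $k$ is not passing. Otherwise Lemma~\ref{lem:tests}(b) gives $z(u)=w\gamma$ with $w_\xi=0$. Then $\phi(u)=w_\xi\delta=0$ for all $u$, contradicting the claim.

(a) Let $\xi$ be a peak with two arms, neither of which is long and outer. It does not lie at a source by Lemma~\ref{lem:tests}(a), nor at a passing vertex by what we have just shown. So it lies at a sink $k_1=k_2$, and the construction applies to both $\Delta_1$ and $\Delta_2$. If $(\xi,\Delta_1)$ is special, then the arm starting with $\delta_2$ is $\beta_1^*$, which has length at least three, and so $(\xi,\Delta_2)$ is not special. Hence we may assume that $(\xi,\Delta_2)$ is not special.

Let $u\in V_\xi$, and put $y_1=z_1(u)$ and $y_2=v_2\gamma_2'$. Since $q-2\ge2$, we have $\gamma_h'(\alpha_h')^{[q-2]}=0$ for $h=1,2$. So both sides of the first equation in Lemma~\ref{lem:tests}(c) are zero, and both sides of the second are $u\gamma_2\alpha_2$. We obtain $w$ with
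\[
w\gamma_1=z_1(u),\qquad (u-w)\gamma_2=z_2(u).
\]
The second equality gives $(u-w_\xi)\delta_2=\phi_2(u)=u\delta_2$, so $w_\xi=0$. The first then gives $\phi_1(u)=w_\xi\delta_1=0$. This holds for all $u$, contradicting the claim.

(b) If the entrance is not a middle arrow, then it has the form $\alpha_0$. The peak does not lie at a source, so it lies at a passing vertex $k$, and its arm starts with $g(\alpha_0)=\gamma$. Then the construction applies, and we have seen that this is impossible.

(c) Write the arm as $\beta'^*$, let $v\ne0$ lie at its peak, and put $z=v\gamma'$. Then $z\alpha=v\delta'=0$ and $z(\alpha')^{[q-2]}=0$. If $k$ is passing, then $z=w\gamma$ with $w\in\rad V$. If $k$ is a sink, then Lemma~\ref{lem:tests}(c), applied to $(z,0)$, gives $z=w\gamma$ with $w\bar\gamma=0$. In both cases $w$ has no component at a peak with two arms. The statement follows since $w\delta=v\gamma'\alpha'$ is a non-zero element at the deep.

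Finally, passing to $\La^{\mathrm{op}}$ exchanges sources and sinks, and $DX$ is the module defined by $I$ over $\La^{\mathrm{op}}$. This gives the dual statements.
\end{proof}

We can now unglue $\La$ into its Nakayama pieces.

\begin{proposition}\label{prop:ungluing}
Every indecomposable non-projective $Z\in X^\perp$ is rigid and has the form $\om^hU(a,r)$ for some $h\in\ZZ$.
\end{proposition}

\begin{proof}
This is clear if $Z\cong X_i$ for some $i\in I$, so assume otherwise. By Lemma~\ref{lem:peaks}(a) and its dual, every peak or deep with two arms has a long outer arm. Hence $V$ is a string module with at most three arms. In each case we find $Y\in\cE$ with $Ye\cong V$, which implies $Z\cong Y$. Rigidity then follows from Lemma~\ref{lem:uniserial rigid}.

\emph{No arm.} Then $Z$ is simple.

\emph{One arm.} Let the arm have length $r$, entrance $a$ and exit $b$. Both $a$ and $b$ are middle arrows, by Lemma~\ref{lem:peaks}(b) and its dual. The arm is not long by Lemma~\ref{lem:peaks}(c), so $r\le q_a-2$. Take $Y=U(a,r)$. It is rigid because $f(b)$ is not a middle arrow.

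\emph{Two arms.} By duality we may assume that they share a peak. They are $\beta^*$ and a path $p$ starting with $\gamma$, and the exit of $p$ is a middle arrow $\beta_1$. Take $Y=P_k/p\beta_1\La$, so that $Ye\cong V$. The module $U=\om Y=p\beta_1\La$ is uniserial, with entrance $\beta_1$ and exit $\gamma$. By Lemma~\ref{lem:syzygies}(a) the socle of $Y$ is supported on $\{j_1,j\}$, so $Y\in\cE$. It is rigid because $f(\gamma)=\alpha\ne\beta_1$.

\emph{Three arms.} They are $\beta^*$, $p$ and $\beta_1^*$, where $p$ shares its peak with $\beta^*$ and its deep with $\beta_1^*$. Thus $p=\gamma p_0\alpha_1$ for a $g$-path $p_0$ of length $r\le q_\gamma-3$, and $r\ge1$ by Lemma~\ref{lem:peaks}(c). Let $U=U(\gamma,r)$, which has exit $\alpha_1$, and take $Y=\om^{-2}U$. By Lemma~\ref{lem:syzygies}(b), the module $Y$ has generators $u$ at $k$ and $u_1$ at $k_1$, and the single relation $u\gamma p_0+u_1\gamma_1=0$. Multiplying it by $\alpha_1$ and by $\alpha_1'$ gives defining relations for $Ye$, namely
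\[
up+c_{\beta_1}u_1\beta_1^*=0,\qquad u_1\delta_1=0.
\]
Hence $Ye\cong V$. The socle of $Y$ is the top of $\om^{-3}U\cong\om U$, which is supported on $\{j_1,j\}$. So $Y\in\cE$. It is rigid because $f(\alpha_1)=\beta_1\ne\gamma$.
\end{proof}

\begin{corollary}\label{cor:matched}
The module $X$ is a direct summand of a $3$-cluster tilting $\La$-module.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:ungluing} and periodicity, $X^\perp$ contains only finitely many indecomposable modules. So by Lemma~\ref{lem:X rigid} there is a rigid module $M$, having $\La\oplus X$ as a direct summand, for which $\add M$ is maximal. Let $Z\in M^\perp$ be indecomposable. Then $Z\in X^\perp$, so $Z$ is rigid. Hence $M\oplus Z$ is rigid, and $Z\in\add M$.
\end{proof}

\begin{example}
Glue two triangles along their boundaries to form a sphere, and give all three vertices weight two. The quiver has vertices $1,2,3$ and one arrow in each direction between any two of them. The algebra is $Q(3\mathcal K)^{2,2,2}$ in the list of \cite{Erd1}. Take $I=\{1\}$. Then $2$ and $3$ are passing, and $X_2$ and $X_3$ are the two uniserial modules of length three supported on $\{2,3\}$.

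The cases with two or three arms do not occur. So the remaining indecomposable non-projective modules in $X^\perp$ are among $S_2$, $S_3$ and the two uniserial modules of length two supported on $\{2,3\}$. We have $S_2\in X^\perp$ by the table in Lemma~\ref{lem:X rigid}, and none of the other three lies in $S_2^\perp$. Hence
\[
\La\oplus\om^2S_1\oplus X_2\oplus X_3\oplus S_2
\]
is $3$-cluster tilting, in every characteristic.
\end{example}

\subsection{Weight two: general case}\label{sec:flips}
In this subsection $(Q,f)$ is closed and all weights are two. A cubic multigraph without bridges has a perfect matching, by Petersen's theorem \cite{Pet}. It also has no loops. So it remains to remove the bridges of $G$.

Let $i\in Q_0$ be a bridge. Denote its two triangles by $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ as before, and note that $j,k,j',k'\ne i$. The \emph{flip} $(Q',f')$ at $i$ is obtained by replacing these triangles by
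\[
i\xrightarrow{\ \nu\ }k\xrightarrow{\ \delta\ }j'\xrightarrow{\ \mu'\ }i\qquad\text{and}\qquad i\xrightarrow{\ \nu'\ }k'\xrightarrow{\ \delta'\ }j\xrightarrow{\ \mu\ }i.
\]
The new $g$-orbits arise from the old ones by the substitutions
\[
\gamma\alpha'\mapsto\delta,\quad \gamma'\alpha\mapsto\delta',\quad \beta\mapsto\mu\nu,\quad \beta'\mapsto\mu'\nu'.
\]
Let $\La'$ be the weighted surface algebra of $(Q',f')$ with the same weights and parameters. The link between flips and derived equivalences is due to Ladkani \cite{Lad}. We prove the case that we need.

\begin{lemma}\label{lem:flip}
The algebras $\La$ and $\La'$ are derived equivalent.
\end{lemma}

\begin{proof}
Put $e=1-e_i$, and let $T_i$ be the complex $(\alpha\ \alpha')\colon P_j\oplus P_{j'}\to P_i$ in degrees $0$ and $1$. Then $T=e\La\oplus T_i$ is the mutation of $\La$ at $P_i$. It is a tilting complex, since $\La$ is symmetric \cite{AI}. We show that $\End(T)\cong\La'$.

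Write $(\alpha')^{[q-1]}=\alpha'p$ and $\alpha^{[q-1]}=\alpha p'$. Define $\K Q'\to\End(T)$ by keeping the unchanged arrows and setting
\begin{gather*}
\delta=\gamma\alpha',\qquad \delta'=\gamma'\alpha,\qquad \mu=(-1\ \ 0),\qquad \mu'=(0\ \ {-1}),\\
\nu=\begin{pmatrix}\beta\\-c_\gamma p\end{pmatrix},\qquad \nu'=\begin{pmatrix}-c_{\gamma'}p'\\ \beta'\end{pmatrix}.
\end{gather*}
Then $\mu\nu=-\beta$ and $\mu'\nu'=-\beta'$. Lemma~\ref{lem:resolution} gives $\nu\gamma+\nu'\gamma'=0$, and $\alpha\mu+\alpha'\mu'$ is null-homotopic. Therefore
\[
\mu'\nu=c_\gamma p,\qquad \nu\delta=-c_{\beta'}\,\nu'g(\beta')^{[q-1]},\qquad \delta\mu'=-c_\beta\,g(\beta)^{[q-1]}\mu.
\]
As all weights are two, a path $g(b)^{[q-1]}$ in $Q$ contains an odd number of arrows from $\{\beta,\beta'\}$ if $b\in\{\beta,\beta'\}$, and an even number otherwise. The path $p$ also contains an even number. Hence the three equations are the relations of $\La'$ for the triangle $(\nu,\delta,\mu')$, and the relations for the unchanged triangles are preserved. The other new triangle is treated in the same way. All arrows are sent to the radical, so Theorem~\ref{thm:ES}(c) yields a homomorphism $\La'\to\End(T)$.

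Its image contains $e\La e$. The modules $\Hom(T_i,e\La)$ and $\Hom(e\La,T_i)=(\om^2S_i)e$ are generated over $e\La e$ by $\mu,\mu'$ and by $\nu,\nu'$, respectively. Up to homotopy and a multiple of the identity, an endomorphism of $T_i$ vanishes in degree one, and then it factors through $P_j\oplus P_{j'}$. Hence the homomorphism is surjective.

For injectivity it is enough to check that no socle element of $\La'$ from Theorem~\ref{thm:ES}(a) is sent to zero. This is clear at the vertices $x\ne i$. At $i$ the element is $\nu\delta\mu'$. Let $\lambda$ be a symmetrising form on $\La$. Composing $\lambda$ with the alternating sum of matrix traces gives a functional on chain maps $T_i\to T_i$ that vanishes on null-homotopic maps. Its value on $\nu\delta\mu'$ is $\lambda(c_\gamma p\delta)$. This is non-zero, since $p\delta$ spans $\soc P_{j'}$.
\end{proof}

\begin{proposition}\label{prop:weight two}
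If $(Q,f)$ is closed and all weights are two, then $\La$ admits a $3$-cluster tilting module.
\end{proposition}

\begin{proof}
We use induction on the number of bridges of $G$. If there is none, then Corollary~\ref{cor:matched} applies. Otherwise choose a bridge $i$ such that one component of $G\setminus\{i\}$ contains no bridge, say the component of $(\alpha,\beta,\gamma)$. Some cycle of $G$ passes through this triangle, along the edges $j$ and $k$. In the dual graph $G'$ of the flip, it extends to a cycle through $i$. So $i$ is not a bridge of $G'$. Contracting $i$ in $G$ and in $G'$ gives the same graph, so the other bridges are unchanged.

By induction, $\La'$ admits a $3$-cluster tilting module. Derived equivalent selfinjective algebras have triangle equivalent stable categories \cite{Ric}, so the claim follows from Lemma~\ref{lem:flip}.
\end{proof}

\subsection{Arbitrary weights}\label{sec:weights}
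Lowering a weight by a deformation changes the parameters. We first check that this is usually harmless. Let $F$ be the number of triangles.

\begin{lemma}\label{lem:parameters}
Let $(Q,f)$ be closed with all weights at most two. If $F\ne\sum_v1/m_v$, then the isomorphism class of $\La$ does not depend on the parameters.
\end{lemma}

\begin{proof}
Rescale the arrows so that the product of the scalars is $\kappa$ on every triangle and $\sigma_v$ on the $g$-orbit $v$. This multiplies $c_v$ by $\sigma_v^{m_v}/\kappa$. The arrows are the edges of a connected bipartite graph on the triangles and the $g$-orbits, so such a rescaling exists whenever $\prod_v\sigma_v=\kappa^F$. Given $\eta_v\in\K^\times$, choose $\zeta$ with $\zeta^{2F-\sum_v2/m_v}=\prod_v\eta_v$. Taking $\kappa=\zeta^2$ and $\sigma_v=\eta_v\zeta^{2/m_v}$ multiplies each $c_v$ by $\eta_v^{m_v}$, and these factors are arbitrary.
\end{proof}

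\begin{proposition}\label{prop:sufficient}
If $(Q,f)$ is closed and all weights are at most two, then $\La$ admits a $3$-cluster tilting module.
\end{proposition}

\begin{proof}
Assume first that $F\ne\sum_v1/m_v$. Let $\Gamma$ be the algebra with the same quiver and parameters as $\La$, but with all weights two. Let $W$ be the set of orbits of weight one in $\La$. They have length at least two, so (D1) gives a deformation $\tilde\Gamma$ of $\Gamma$. By Propositions~\ref{prop:weight two} and~\ref{prop:lifting}(a), the algebra $\tilde\Gamma_K$ admits a $3$-cluster tilting module.

Let $\La''$ be the weighted surface algebra over $K$ with the weights of $\La$, and with parameters $-\pi c_v$ for $v\in W$ and $c_v$ otherwise. By Lemma~\ref{lem:parameters} we have $\La''\cong\La\otimes_\K K$. For $a\in v\in W$, the path $a^{[2l_v-1]}$ vanishes in $\La''$ by Theorem~\ref{thm:ES}(a). So the relations of $\tilde\Gamma$ hold in $\La''$, and we get a homomorphism
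\[
\tilde\Gamma_K\to\La''\times\prod_{v\in W}\End_K(R_v).
\]
It is onto each factor, and no two factors have a simple $\tilde\Gamma_K$-module in common. Hence it is surjective. Both sides have dimension $\sum_v2l_v^2$, by Lemma~\ref{lem:flat} and Theorem~\ref{thm:ES}(a). Thus $\La\otimes_\K K$ is a direct factor of $\tilde\Gamma_K$, and the claim follows from Corollary~\ref{cor:descent}.

Now assume that $F=\sum_v1/m_v$. We show that this leaves only known cases. Let the surface have genus $h$, and let $N_1$ and $N_2$ be the numbers of orbits of weight one and two. Euler's formula gives $F=2(N_1+N_2)+4h-4$. Hence $h=0$, and $(N_1,N_2)$ is $(4,0)$ or $(1,2)$. In the first case $G$ is a cubic graph on four vertices without loops, and $\La$ is a tetrahedral or a spherical algebra. In the second case there are two triangles, and $\La$ is isomorphic to a triangle algebra, see \cite[Section 3]{ES2}.

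Non-singular spherical and triangle algebras admit $3$-cluster tilting modules by \cite{Erd2}. A non-singular tetrahedral algebra is the trivial extension of a tubular algebra $A$ of type $(2,2,2,2)$, see \cite[Section 6]{ES1}. Let $\mathbb S$ be the Serre functor of the bounded derived category of $A$. As $\gldim A=2$, the orbit of $A$ under $\mathbb S[-3]$ spans a $3$-cluster tilting subcategory \cite[Theorem 1.23]{Iya3}. Since $\mathbb S^2$ acts on objects as $[2]$, this orbit is invariant under $\mathbb S[1]$. It therefore induces a $3$-cluster tilting module over the trivial extension, by \cite[Section 2]{DI}.
\end{proof}

Combining our results, we obtain the classification.

\begin{theorem}\label{thm:main}
Let $\La=\La(Q,f,m,c)$ be a non-singular weighted surface algebra over an algebraically closed field, and let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item $\La$ admits an $n$-cluster tilting module.
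\item $n=3$, the permutation $f$ fixes no arrow, and all weights are at most two.
\item $n=3$, the permutation $f$ fixes no arrow, and for every $g$-orbit $v$ the Nakayama algebra $N_v$ admits a $3$-cluster tilting module.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}. It remains to show that $N_v$ admits a $3$-cluster tilting module if and only if $m_v\le2$. If $q_v=2$, then $N_v$ is semisimple and both statements hold. If $q_v\ge3$, then by \cite[Theorem 5.1]{DI} such a module exists if and only if $2q_v$ divides $2l_v$ or $\gcd(4,2q_v-4)\,l_v$. This happens exactly when $m_v\le2$.
\end{proof}

\end{document}
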